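\documentclass{article}
\usepackage{fullpage,amsmath,amssymb,amsthm,xspace}

\newcommand{\eps}{\varepsilon}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cB}{\mathcal{B}}
\newcommand{\cK}{\mathcal{K}}
\newcommand{\cW}{\mathcal{W}}
\newcommand{\head}{\mathrm{head}}
\newcommand{\tail}{\mathrm{tail}}
\newcommand{\Live}{\mathrm{Live}}
\newcommand{\Out}{\mathrm{Out}}
\newcommand{\dmc}{\textsc{Directed Multiway Cut}\xspace}
\newcommand{\wdmc}{\textsc{Weighted Directed Multiway Cut}\xspace}
\newcommand{\bdmc}{\textsc{Budgeted Directed Multiway Cut}\xspace}
\newcommand{\defproblem}[3]{\vspace{1mm}\noindent\fbox{\begin{minipage}{0.94\textwidth}
#1\\ \textbf{Input:} #2\\ \textbf{Output:} #3\end{minipage}}\vspace{1mm}}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{step}{Step}[section]

\title{Designing FPT approximation schemes for weighted directed cut problems\\
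using shadow removal with budgets}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Shadow removal moves a cut greedily, and so it does not respect weights. For \dmc this obstacle is real: the problem is
FPT when parameterized by the size $k$ of the cutset, but finding the lightest cutset of size at most $k$ is $W[1]$-hard
already for two terminals. We develop shadow removal for colored graphs with a separate budget for each color, and
obtain the following results.
\begin{itemize}
\item For any number of terminals and arbitrary positive weights, a directed multiway cut of size at most $k$ and of
weight at most $1+\eps$ times the optimum can be found in deterministic time $(k/\eps)^{O(k)}n^{O(1)}$.
\item With any number of color budgets of total size $k$, \dmc can be solved exactly in deterministic time
$k^{O(k)}n^{O(1)}$. Consequently, the multiway cuts of size $k$ can be approximately counted in FPT time.
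\item Shadow removal with budgets costs a factor of $k^{O(k)}\log^{O(1)}n$, and a factor of $k!$ is necessary.
\end{itemize}
The main ingredient is a counting theorem: outside any fixed set of $k$ arcs, the colored important cuts of a vertex
leave only $k^{O(j)}$ different traces of size $j$.
\end{abstract}

\section{Introduction}

In a \emph{weighted} parameterized cut problem we look for the lightest solution among those with at most $k$ elements.
Only $k$ is a parameter, and the weights are arbitrary. Chitnis, Cygan, Hajiaghayi, Pilipczuk and
Pilipczuk~\cite{rc} showed that their method of randomized contractions copes with such weights in undirected graphs.
They also pointed out two gaps in the toolbox. Their method does not apply to directed graphs. Important
separators~\cite{marx} and shadow removal~\cite{mr} do apply, but it was unclear whether they could be of any use in the
presence of real weights.

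Flow-augmentation~\cite{kkpw} has since given exact FPT algorithms for the weighted versions of directed
$st$-\textsc{Cut}, \textsc{Directed (Subset) Feedback Vertex Set} and undirected \textsc{Multicut}~\cite{kkpw,kmpsw}.
\dmc is a notable exception. The unweighted problem is FPT by shadow removal~\cite{chm}, whereas the weighted one is
$W[1]$-hard with two terminals; this follows from a theorem of Hatzel et al.~\cite{hatzel}, see~\cite{kmpsw}.
In this paper we show that the hardness disappears once an arbitrarily small relative error in the weight is allowed.
The bound on the size of the cutset is kept exactly.

\subsection{Our techniques}

Rounding turns weights into colors, and a weight bound into one budget per color. A cut may then be moved greedily only
if this does not increase its number of elements of any color. Call a cut \emph{closest} if no such move towards the
terminals is possible. Our task is to highlight an unknown closest cut $Z$, that is, to find a set of arcs that contains
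$Z$ but no arc which $Z$ separates from the terminals.

As in~\cite{chu}, we select arcs at random, and discard an arc if one of its important cuts has been selected entirely.
The new part is the analysis. The danger comes from important cuts $S$ that lie almost completely in $Z$, and we show that
there are only $k^{O(j)}$ sets of the form $S\setminus Z$ of size $j$. To this end, we recover each such set from $O(j)$
endpoints of arcs of $Z$ and from a flow-augmentation whose parameter is $j$, rather than $k$.

\subsection{Our results}

A \emph{multiway cut} of a directed graph $G$ with terminals $T$ is a set of arcs meeting every directed path between two
different terminals. We state everything for arc deletion, and allow some arcs to be undeletable. The vertex-deletion
versions follow by splitting each deletable vertex into a deletable arc and making the original arcs undeletable.
Throughout, $n$ is the number of vertices plus the number of arcs, and we assume $k\ge2$.

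\subsubsection{Weights}

\defproblem{\wdmc}{A directed graph $G$, terminals $T\subseteq V(G)$, positive weights on the deletable arcs, and an
integer $k$.}{A multiway cut of minimum weight among those with at most $k$ arcs, if there is one.}

\begin{theorem}\label{thm:weighted}
There is a deterministic algorithm that, given an instance of \wdmc and $0<\eps\le1$, runs in time
$(k/\eps)^{O(k)}n^{O(1)}$ and either correctly reports that no multiway cut with at most $k$ arcs exists, or returns one
whose weight is at most $1+\eps$ times the optimum.
\end{theorem}

The same holds for weighted \textsc{Directed Multicut} with two terminal pairs. In both cases the error cannot be removed
unless $FPT=W[1]$~\cite{hatzel}.

\subsubsection{Budgets}

Theorem~\ref{thm:weighted} rests on an exact algorithm for the following problem.

\defproblem{\bdmc}{A directed graph $G$, terminals $T\subseteq V(G)$, a coloring of the deletable arcs with colors
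$1,\dots,\ell$, and positive integers $k_1,\dots,k_\ell$ of sum at most $k$.}{A multiway cut with at most $k_i$ arcs of
color $i$ for every $i$, if there is one.}

\begin{theorem}\label{thm:budgeted}
\bdmc can be solved in deterministic time $k^{O(k)}n^{O(1)}$.
\end{theorem}

This matches the bound that Chu et al.~\cite{chu} recently obtained for a single color. The shadow removal behind it
(Theorem~\ref{thm:two-sided}) applies to the problem of hitting any family of walks that start and end in $T$.

\subsubsection{Counting}

With all budgets equal to one, Theorem~\ref{thm:budgeted} supplies the oracle required by the counting framework of Dell,
Lapinskas and Meeks~\cite{dlm}.

\begin{theorem}\label{thm:counting}
There is a randomized algorithm that in time $k^{O(k)}\eps^{-2}n^{O(1)}$ estimates the number of multiway cuts with
exactly $k$ arcs in a directed graph, within relative error $\eps$ with probability at least $2/3$.
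\end{theorem}

\subsection{Discussion of related work}

\paragraph{Multi-budgeted cuts.}
The closest earlier work is by Kratsch, Li, Marx, Pilipczuk and Wahlstr\"om~\cite{klmpw}. They introduced color budgets
and the corresponding important separators, bounded their number by a function of $k$, and solved the budgeted versions
of minimum cut, \textsc{Skew Multicut} and \textsc{Directed Feedback Arc Set}. They also related budgets to weights.
Our important cuts are theirs, defined in a different way.

\paragraph{Shadow removal.}
The technique is due to Marx and Razgon~\cite{mr}. Chitnis, Hajiaghayi and Marx~\cite{chm} brought it to directed graphs.
From them we take the plan of removing the two shadows one after the other and finishing in an undirected graph.
The overhead was reduced to $2^{O(k^2)}$ in~\cite{cchm} and to $k^{O(k)}$ in~\cite{chu}. We use the sampling rule
of~\cite{chu}. Its analysis there relies on a small hitting set for uncolored important separators~\cite{kl}, which we
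replace by a bound on traces. That bound is a colored counterpart of the all-subsets theorem of Anand, Lee, Li and
Saranurak~\cite{alls}.

\paragraph{Flow-augmentation.}
Kim, Kratsch, Pilipczuk and Wahlstr\"om~\cite{kkpw} showed how to add random undeletable arcs so that a given minimal cut
of size $j$ becomes a minimum cut with probability $2^{-O(j^4\log j)}$. We need probability $2^{-O(j\log j)}$, and include
a proof of this form of their theorem. The notion, and the idea of tracking the last residually reachable vertex of a
flow path, are theirs.

\paragraph{Limitations.}
Our algorithms are not single-exponential in $k$, and we do not improve the running time for unweighted \dmc.
The lower bound of $k!$ concerns our shadow removal statement, not the complexity of the problem. We also leave open
whether Theorem~\ref{thm:weighted} extends to \textsc{Directed Multicut} with three terminal pairs, which is FPT without
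weights~\cite{hatzel}.

\subsection{Organization of the paper}

Section~\ref{sec:ill} explains the argument informally, and Section~\ref{sec:prelim} collects definitions and tools.
We count important cuts in Section~\ref{sec:count} and remove shadows in Section~\ref{sec:shadow}.
Section~\ref{sec:algo} proves Theorems~\ref{thm:budgeted} and~\ref{thm:counting}, Section~\ref{sec:lower} gives the lower
bound, and Section~\ref{sec:weights} proves Theorem~\ref{thm:weighted}.

\section{Illustration}\label{sec:ill}

Suppose that a solution $Z$ has been pushed towards $T$ as far as the colors permit. Then every vertex that cannot reach
$T$ in $G-Z$ has an important cut contained in $Z$. Select each deletable arc with probability $p$, and discard an arc if
some important cut of its head is fully selected. If all of $Z$ is selected, then every arc cut off by $Z$ is discarded,
as desired. It remains to see that the arcs of $Z$ survive.

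Condition on $Z$ being selected. An important cut $S$ of the head of $z\in Z$ is then fully selected with probability
$p^{|S\setminus Z|}$, so we need to count the traces $J=S\setminus Z$. Treating each of the $2^k$ possibilities for
$S\cap Z$ separately would force $p\le 2^{-k}$, and $Z$ would be selected with probability only $2^{-k^2}$.

Instead, we delete $Z$ and regard the endpoints of its arcs as potential sources and sinks. The trace $J$ becomes an
important cut between unknown sets $A$ and $B$ of these vertices. Let $j=|J|$. Already $j$ sources and $j$ sinks witness
that $J$ is a minimal cut. After flow-augmentation for these vertices, $J$ is a minimum cut, with one arc on each of $j$
flow paths. Each of the other sinks only limits how far the cut may move along the paths, and on each path only the most
restrictive sink matters. Thus $J$ is the furthest minimum cut that has the right colors and respects $j$ more sinks.
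In total, $O(j\log k)$ bits describe $J$, and $p=k^{-O(1)}$ suffices.

\section{Preliminaries}\label{sec:prelim}

\subsection{Notation}

A \emph{network} is a directed multigraph whose arcs are \emph{soft} (deletable) or \emph{hard} (undeletable). Every soft
arc has one of $\ell\le k$ colors. For sets $S,S'$ of soft arcs we write $S'\preceq S$ if, for every color, $S'$ has at most
as many arcs of that color as $S$. Note that $S\subseteq S'\preceq S$ implies $S'=S$.

All walks are directed and may have length zero. By $\delta^+(X)$ we denote the set of arcs leaving a vertex set $X$.
An \emph{$(A,B)$-cut} is a set of soft arcs meeting every walk from $A$ to $B$; it is \emph{minimal} if no proper subset is
an $(A,B)$-cut. If $S$ is a minimal $(A,B)$-cut and $X$ is the set of vertices reachable from $A$ in $G-S$, then
$S=\delta^+(X)$.

An \emph{$(s,t)$-flow} of value $\lambda$ is a family of $\lambda$ simple paths from $s$ to $t$, no two of which share a
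soft arc. Its \emph{residual graph} consists of the hard arcs, the unused soft arcs, and the reversals of the used arcs.
The flow is maximum if and only if the residual graph has no path from $s$ to $t$. A vertex set is \emph{tight} if it
contains $s$, omits $t$, and no residual arc leaves it. We use two standard facts.
\begin{itemize}
\item[(F1)] A tight set $Y$ meets every flow path in a prefix, and $\delta^+(Y)$ consists of exactly one soft arc of each
flow path, namely the arc leaving that prefix. An intersection of tight sets is tight.
\item[(F2)] If $s\in X$, $t\notin X$, and $\delta^+(X)$ consists of $j$ soft arcs, then at most $j-\lambda$ residual arcs
leave $X$.
\end{itemize}

\subsection{Closest sets and important cuts}

\begin{definition}
Let $S,S'$ be sets of soft arcs and let $B$ be a vertex set. We say that $S'$ \emph{shields} $S$ from $B$ if every walk that
contains an arc of $S$ and ends in $B$ contains an arc of $S'$. The set $S$ is \emph{$B$-closest} if the only set
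$S'\preceq S$ that shields $S$ from $B$ is $S$ itself. An \emph{important $(A,B)$-cut} is a minimal $(A,B)$-cut that is
$B$-closest.
\end{definition}

None of these notions changes if $B$ is replaced by a new vertex that receives a hard arc from every vertex of $B$.

\begin{lemma}\label{lem:basic}
The following hold.
\begin{enumerate}
\item[(i)] Every subset of a $B$-closest set is $B$-closest.
\item[(ii)] If $S$ is $B$-closest, then the head of every arc of $S$ reaches $B$ in $G-S$.
\item[(iii)] For every minimal $(a,B)$-cut $S$ there is an important $(a,B)$-cut $S^*\preceq S$ that shields $S$ from $B$.
\end{enumerate}
\end{lemma}
\begin{proof}
(i) Let $S$ be $B$-closest, let $S_1\subseteq S$, and let $S_1'\preceq S_1$ shield $S_1$. Then
$(S\setminus S_1)\cup S_1'\preceq S$ shields $S$, so it equals $S$. Hence $S_1\subseteq S_1'$, and so $S_1'=S_1$.

(ii) For $e\in S$, the set $S\setminus\{e\}$ does not shield $S$. So some walk ending in $B$ contains $e$ and no other arc
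of $S$. Take its part after the last occurrence of $e$.

(iii) Consider the vertex sets $X$ such that $X$ contains $a$ and all tails of $S$, every vertex of $X$ is reachable from
$a$ within $X$, $X\cap B=\emptyset$, and $\delta^+(X)$ is a set of soft arcs with $\delta^+(X)\preceq S$. The set reachable
from $a$ in $G-S$ is one of them. Take an inclusion-wise maximal such $X$ and put $S^*=\delta^+(X)$. This is an
$(a,B)$-cut that shields $S$.

Suppose that $S'\preceq S^*$ shields $S^*$, and obtain $S''$ from $S'$ by dropping the arcs with both ends in $X$. A walk from
$a$ to $B$ leaves $X$ for the last time along an arc of $S^*$. The suffix starting with this arc contains an arc of $S'$, which
must lie in $S''$. So $S''$ is an $(a,B)$-cut. The set reachable from $a$ in $G-S''$ contains $X$, and by maximality it equals
$X$. Hence $S^*\subseteq S''\subseteq S'$ and $S'=S^*$. Thus $S^*$ is $B$-closest. It is a minimal cut, because in $G-S^*$
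all its tails are reachable from $a$ and, by (ii), all its heads reach $B$.
\end{proof}

\subsection{Derandomization}

We use two known constructions. The first is a special case of~\cite[Lemma~1.1]{rc}.

\begin{lemma}[\cite{rc}]\label{lem:split}
Given a set $U$ of size $N\ge2$ and an integer $b\ge2$, one can construct in polynomial time a family of $b^{O(1)}\log N$
subsets of $U$ such that for every $u\in U$ and every $U'\subseteq U\setminus\{u\}$ of size at most $b$, some member contains
$u$ and is disjoint from $U'$.
\end{lemma}

\begin{lemma}[\cite{nn,aghp}]\label{lem:bias}
Given $N\ge2$, $r$ and $0<\eta<1$, one can construct in time polynomial in $N$, $r$ and $1/\eta$ a multiset of
$(r\eta^{-1}\log N)^{O(1)}$ strings in $\{0,1\}^N$ such that, for any $i\le r$ coordinates, the fraction of strings equal to
$1$ on all of them differs from $2^{-i}$ by at most $\eta$.
\end{lemma}

Since $x^m\le m!\,e^x$ for $x\ge0$, we have $(\log n)^{O(k)}\le k^{O(k)}n$. We use this without further comment.

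\subsection{Flow-augmentation}

Colors play no role in the next lemma.

\begin{lemma}\label{lem:aug}
There is a randomized polynomial-time algorithm that, given a network with vertices $s,t$ and an integer $j\ge1$, adds
hard arcs to the network so that the following holds. Let $J$ be a minimal $(s,t)$-cut of size $j$ in the input network, and
let $X$ be the set reachable from $s$ after deleting $J$. With probability $(2j)^{-O(j)}$, no added arc leaves $X$ and the new
network has an $(s,t)$-flow of value $j$.

Moreover, in deterministic time $(2j)^{O(j)}n^{O(1)}$ one can list augmented networks such that, for every such $J$, one of
them has these two properties.
\end{lemma}
\begin{proof}
Besides the current network, the algorithm maintains a collection of \emph{lists}, which are sequences of vertices beginning
with $s$. Initially the only list is $(s)$. It performs at most $2j$ rounds, and stops as soon as there is a flow of value $j$.

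\emph{One round.} Compute a maximum flow, of value $\lambda<j$. If $J$ exists, then $\lambda\ge1$. Choose a list
$(a_0,a_1,\dots)$ and a flow path $P$ uniformly at random. Let $R_i$ be the set reachable from $\{a_0,\dots,a_i\}$ in the
residual graph. It meets $P$ in a nonempty prefix. Let $i_0=0$, and let $i_1<\dots<i_h$ be the positive indices at which this
prefix grows. Let $b_g$ be the last vertex of $P$ in $R_{i_g}$. There is a residual path $Q_g$ from $a_{i_g}$ to $b_g$. It lies in
$R_{i_g}$, and for $g\ge1$ it avoids $R_{i_g-1}$, as that set omits $b_g$ and no residual arc leaves it. Hence
$Q_0,\dots,Q_h$ are vertex-disjoint. Let the \emph{block} $I_g$ be the subpath of $P$ from $b_g$ up to, but excluding,
$b_{g+1}$; the block $I_h$ runs from $b_h$ to $t$. Perform one of the following operations, each with probability $1/2$.
\begin{itemize}
\item \emph{Link.} Add the hard arcs $(b_g,a_{i_{g+1}})$ for $0\le g<h$, and $(b_h,t)$, omitting loops. Together with the paths
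$Q_g$ they form a residual walk from $s$ to $t$, so the maximum flow value increases.
\item \emph{Extend.} Keep every block independently with probability $1/(2j+1)$. Create a new list, consisting of $s$
followed by the vertices of the kept blocks in their order on $P$.
\end{itemize}

\emph{Analysis.} Fix $J$ and $X$. As long as no added arc leaves $X$, we have $J=\delta^+(X)$ and $J$ is a minimal $(s,t)$-cut.
The \emph{good prefix} of a list is its longest prefix contained in $X$. An arc of $J$ is \emph{covered} if its tail lies in the
good prefix of some list. A round is \emph{successful} if it adds no arc leaving $X$, and it either increases the flow value or
covers a new arc of $J$. After at most $2j$ successful rounds the flow value is $j$. It therefore suffices to show that a round
preceded only by successful ones is successful with probability $(2j)^{-O(1)}$.

Let $R$ be the set reachable in the residual graph from the union of all good prefixes. For a flow path $P$, let $b(P)$ be its
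last vertex in $R$. Call a list \emph{right for $P$} if its good prefix reaches $b(P)$ in the residual graph; such a list exists.
If the algorithm chooses $P$ and a right list, then for some $\gamma$ we have
\begin{equation}\label{eq:right}
b(P)=b_\gamma\qquad\text{and}\qquad a_{i_0},\dots,a_{i_\gamma}\in X.
\end{equation}
Any prescribed choice of a path, a list and an operation is made with probability $\Omega(j^{-2})$.

\emph{Case 1: on some flow path $P$, neither $b(P)$ nor any later vertex is in $X$.} Choose $P$, a right list, and Link.
An added arc with tail $b_g$ has its head in $X$ if $g<\gamma$, by~\eqref{eq:right}, and has its tail outside $X$ if
$g\ge\gamma$. So the round is successful.

\emph{Case 2: there is no such path.} Then $t\notin R$, so $R$ is tight. We claim that $X\not\subseteq R$. Otherwise, on every flow
path $P$ all vertices after $b(P)$ lie outside $X$, and so $b(P)\in X$. By (F1), $\delta^+(R)$ is then an $(s,t)$-cut of size
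$\lambda<j$ contained in $J$, contradicting minimality.

Every vertex of $X$ is reachable from $s$ within $X$, so some arc of $\delta^+(R)$ has both ends in $X$. By (F1), it lies on a flow
path $P$ and its tail is $b(P)$. Follow $P$ from there to the first arc $e$ that leaves $X$, and let $u$ be the tail of $e$.
Then $e\in J$. As $u$ lies after $b(P)$, we have $u\notin R$, so $e$ is not covered.

Choose $P$, a right list, and Extend. The subpath of $P$ from $b_\gamma$ to $u$ lies in $X$. Call a block $I_g$ \emph{bad} if
$g<\gamma$ and $I_g$ has a vertex outside $X$. If a bad block has $b_g\notin X$, then by~\eqref{eq:right} the path $Q_g$ contains a
residual arc leaving $X$. By (F2) and disjointness, this happens for at most $j$ blocks. If a bad block has $b_g\in X$, then it
contains an arc of $J$, which also happens for at most $j$ blocks. Hence, with probability at least
\[
\frac1{2j+1}\Bigl(1-\frac1{2j+1}\Bigr)^{2j}=\Omega(1/j),
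\]
the block containing $u$ is kept and no bad block is kept. Then $u$ is in the good prefix of the new list, and $e$ becomes covered.

For the deterministic version, try all choices in every round, taking the set of kept blocks from the family of
Lemma~\ref{lem:split} with $b=2j$. This gives $(2j\log n)^{O(j)}$ branches.
\end{proof}

\section{Counting important cuts}\label{sec:count}

\subsection{All subsets of sources and sinks}

\begin{lemma}\label{lem:subsets}
Let $H$ be a network with $\ell$ colors, let $\cA,\cB$ be nonempty vertex sets, and let $j\ge1$. The number of sets $J$ of size
$j$ that are important $(A,B)$-cuts for some $A\subseteq\cA$ and $B\subseteq\cB$ is at most $(2j\ell|\cA||\cB|)^{O(j)}$.
\end{lemma}
\begin{proof}
We give a random procedure that outputs at most one set, and outputs each $J$ in question with probability at least
$(2j\ell|\cA||\cB|)^{-O(j)}$. This implies the bound.

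\begin{step}
Choose $A_0\subseteq\cA$ and $B_0,B_1\subseteq\cB$, each by $j$ independent uniform draws. Choose colors $c_1,\dots,c_j$
independently and uniformly.
\end{step}

\begin{step}
Add a new source $s$ with hard arcs to $A_0$ and a new sink $t$ with hard arcs from $B_0$. Apply Lemma~\ref{lem:aug}. Give up
unless the maximum flow value is now $j$. Otherwise fix a flow $P_1,\dots,P_j$, without looking at $B_1$ or $c_1,\dots,c_j$.
\end{step}

\begin{step}\label{step:shrink}
Set $F=B_1\cup\{t\}$ and repeat the following. Let $Y$ be the set of vertices that cannot reach $F$ in the residual graph. Give up
if $s\notin Y$; otherwise $Y$ is tight. If for some $i$ the arc of $\delta^+(Y)$ on $P_i$ does not have color $c_i$, add its tail
to $F$. If there is no such $i$, output $\delta^+(Y)$.
\end{step}

The set $F$ grows in every iteration, so the procedure takes polynomial time.

Fix an important $(A,B)$-cut $J$ of size $j$. For each $e\in J$ there is a path from $A$ to $B$ that meets $J$ only in $e$. Assume
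that $A_0$ and $B_0$ consist of the first and the last vertices of these $j$ paths. Then $J$ is a minimal $(s,t)$-cut, and the set
$X$ reachable from $s$ after deleting $J$ is disjoint from $B$. Assume further that Lemma~\ref{lem:aug} succeeds for $J$. Then the
maximum flow value is $j$, and $X$ is tight by (F2).

Let $Y_B$ be the set of vertices that cannot reach $B\cup\{t\}$ in the residual graph. It contains $X$, so it is tight. For each $i$,
let $w_i$ be the first vertex of $P_i$ outside $Y_B$. It reaches a vertex of $B\cup\{t\}$ in the residual graph. Thus there is an
outcome of the $j$ draws for which $B_1\subseteq B$ and every $w_i$ reaches $B_1\cup\{t\}$. Assume that this outcome occurs, and
that $c_i$ is the color of the arc of $J$ on $P_i$ for every $i$. All our assumptions hold simultaneously with probability at least
$(\ell|\cA||\cB|^2)^{-j}(2j)^{-O(j)}$. We show that the output is then $J$.

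Throughout Step~\ref{step:shrink} we have $X\cap F=\emptyset$, and hence $X\subseteq Y$. This is true initially. If the arc of
$\delta^+(Y)$ on $P_i$ has a wrong color, then it is not the arc of $J$ on $P_i$. The prefix of $P_i$ in $X$ is then strictly
shorter than the prefix in $Y$, so the vertex added to $F$ is not in $X$. Therefore the procedure does not give up, and it outputs a
set $J^*=\delta^+(Y)$ with $J^*\preceq J$.

The final set $Y$ omits every $w_i$, so $Y$ and $Y\cap Y_B$ contain the same prefix of every flow path. By (F1),
$\delta^+(Y\cap Y_B)=J^*$. The set $Y\cap Y_B$ contains $X$, and with it all tails of $J$, and it is disjoint from $B$. Hence $J^*$
shields $J$ from $B$ in $H$. Since $J$ is $B$-closest, $J^*=J$.
\end{proof}

\begin{lemma}\label{lem:enum}
For a vertex $a$, a vertex set $B$ and $1\le j\le k$, there are $k^{O(j)}$ important $(a,B)$-cuts of size $j$. All important
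$(a,B)$-cuts of size at most $k$ can be listed in deterministic time $k^{O(k)}n^{O(1)}$.
\end{lemma}
\begin{proof}
Replace $B$ by a single vertex. The bound is Lemma~\ref{lem:subsets} with $|\cA|=|\cB|=1$. For the algorithm, run the above procedure
for every $j\le k$ and all choices of colors, using the deterministic version of Lemma~\ref{lem:aug}. Add the empty set to the
outputs, and keep only minimal $(a,B)$-cuts. The resulting list contains all important cuts of size at most $k$. By
Lemma~\ref{lem:basic}(iii), a member $S$ of the list is important if and only if no other member $S'\preceq S$ shields it from $B$.
This can be tested in polynomial time for each pair.
\end{proof}

\subsection{Traces}

\begin{theorem}\label{thm:traces}
There is an absolute constant $c$ with the following property. Let $G$ be a network with at most $k$ colors, let $v\in V(G)$ and
$T\subseteq V(G)$, and let $Z$ be a set of at most $k$ arcs. For $1\le j\le k$, at most $k^{cj}$ sets of size $j$ have the form
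$S\setminus Z$ for an important $(v,T)$-cut $S$.
\end{theorem}
\begin{proof}
Replace $T$ by a single vertex $t$. Let $H=G-Z$, let $\cA$ consist of $v$ and the heads of $Z$, and let $\cB$ consist of $t$ and the
tails of $Z$. Consider an important $(v,t)$-cut $S$. Let $X$ be the set of vertices reachable from $v$ in $G-S$, and let $Y$ be the set
of vertices that reach $t$ in $G-S$. Put $A=\cA\cap X$ and $B=\cB\cap Y$. We claim that $J=S\setminus Z$ is an important $(A,B)$-cut in
$H$. As $|\cA|,|\cB|\le k+1$, the theorem then follows from Lemma~\ref{lem:subsets}.

The sets $X$ and $Y$ are disjoint and $J$ is the set of arcs of $H$ leaving $X$, so $J$ is an $(A,B)$-cut. For $e\in J$, take a path
from $v$ to $t$ in $G$ that meets $S$ only in $e$. It lies in $X$ before $e$ and in $Y$ after $e$. Its maximal subpath that contains
$e$ and avoids $Z$ leads from $A$ to $B$ in $H$. Hence $J$ is minimal.

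Suppose that $J'\preceq J$ shields $J$ from $B$ in $H$. We check that $S'=J'\cup(S\cap Z)$ shields $S$ from $t$ in $G$. Take a walk that
contains an arc of $S$ and ends in $t$, and let $e$ be its last arc in $S$. If $e\in Z$, then $e\in S'$. Otherwise $e\in J$, and all
vertices of the walk after $e$ are in $Y$. Follow the walk from $e$ until the tail of the next arc of $Z$, or until $t$ if there is no such
arc. This is a walk in $H$ that contains $e$ and ends in $B$, so it meets $J'$. Thus $S'$ shields $S$. Since $S'\preceq S$, we get
$S'=S$. As $J'$ is disjoint from $Z$, this gives $J'=J$.
\end{proof}

\section{Shadow removal with budgets}\label{sec:shadow}

\subsection{One shadow}

A set $K$ of soft arcs \emph{exposes} $Z$ if $Z\subseteq K$ and the head of every arc of $K\setminus Z$ reaches $T$ in $G-Z$.

\begin{theorem}\label{thm:one-sided}
Given a network $G$ with at most $k$ colors and $T\subseteq V(G)$, one can compute in deterministic time $k^{O(k)}n^{O(1)}$ a family
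$\cK$ of $k^{O(k)}\log^{O(1)}n$ sets of soft arcs such that every $T$-closest set of size at most $k$ is exposed by a member of $\cK$.
\end{theorem}
\begin{proof}
For a set $Q$ of soft arcs, let $K(Q)$ consist of those $e\in Q$ for which no important $(\head(e),T)$-cut of size at most $k$ is
contained in $Q$. By Lemma~\ref{lem:enum}, it can be computed in time $k^{O(k)}n^{O(1)}$.

Fix a $T$-closest set $Z$ with $|Z|\le k$. Call $J$ \emph{dangerous} if $J=S\setminus Z$, where $S$ is an important $(\head(z),T)$-cut of
size at most $k$ for some $z\in Z$. By Lemma~\ref{lem:basic}(ii), dangerous sets are nonempty. Call $Q$ \emph{good} if it contains $Z$ and
contains no dangerous set.

If $Q$ is good, then $K(Q)$ exposes $Z$. Indeed, $Z\subseteq K(Q)$ by definition. If the head of an arc $e$ does not reach $T$ in $G-Z$,
then $Z$ contains a minimal $(\head(e),T)$-cut, possibly empty. This cut is important by Lemma~\ref{lem:basic}(i), so $e\notin K(Q)$.

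It remains to produce a good set. Let $D=k^c$, with $c$ from Theorem~\ref{thm:traces}. There are at most $kD^j$ dangerous sets of size $j$,
and at most $M=k^2D^k$ in total. Let $q=\lceil\log_2(4kD)\rceil$ and $p=2^{-q}$. Then
\[
\sum_{J\text{ dangerous}}p^{|J|}\ \le\ k\sum_{j\ge1}(4k)^{-j}\ \le\ \frac13 .
\]
Give every soft arc $q$ bits, and put it into $Q$ when all of them are $1$. Draw the bits from the multiset of Lemma~\ref{lem:bias}, with
$r=2kq$ and $\eta=p^k/(3(M+1))$. Dangerous sets are disjoint from $Z$ and have at most $k$ elements, so
\[
\Pr[Q\text{ is good}]\ \ge\ \Pr[Z\subseteq Q]-\sum_{J\text{ dangerous}}\Pr[Z\cup J\subseteq Q]
\ \ge\ \frac23\,p^{|Z|}-(M+1)\eta\ >\ 0 .
\]
The multiset does not depend on $Z$, and $1/\eta=k^{O(k)}$. We let $\cK$ consist of the sets $K(Q)$ for all its members.
\end{proof}

\subsection{Both shadows}

Fix budgets of total at most $k$ and a family $\cW$ of walks, each of which starts and ends in $T$. A \emph{solution} is a set of soft arcs
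that respects the budgets and meets every walk of $\cW$. Let $\Live(Z)$ be the set of arcs lying on a walk in $G-Z$ that starts and ends in $T$.

\begin{theorem}\label{thm:two-sided}
Given $G$, $T$ and $k$, one can compute in deterministic time $k^{O(k)}n^{O(1)}$ a family of $k^{O(k)}\log^{O(1)}n$ sets of soft arcs with the
following property. For all budgets and $\cW$ as above that admit a solution, there are a solution $Z$ and a member $K$ of the family with
$Z\subseteq K\subseteq Z\cup\Live(Z)$.
\end{theorem}
\begin{proof}
Apply Theorem~\ref{thm:one-sided} to $G$. For each resulting set $K_1$, let $G_1$ be the network obtained by making all arcs outside $K_1$ hard
and reversing every arc. Apply Theorem~\ref{thm:one-sided} to $G_1$. Output all sets obtained in these second applications.

Let $\Out(Z)$ be the set of arcs lying on a walk in $G-Z$ that ends in $T$. Choose a solution $Z$ that lexicographically minimizes
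$(|Z|,|\Live(Z)|,|\Out(Z)|)$.

We first show that $Z$ is $T$-closest in $G$. Suppose that $Z'\preceq Z$ shields $Z$ from $T$ and $Z'\ne Z$. Every walk that ends in $T$ and avoids
$Z'$ also avoids $Z$. Hence $Z'$ is a solution, $\Live(Z')\subseteq\Live(Z)$ and $\Out(Z')\subseteq\Out(Z)$. By the choice of $Z$ we have
$|Z'|=|Z|$ and $\Out(Z')=\Out(Z)$. Take $e\in Z'\setminus Z$. The set $Z'\setminus\{e\}$ is too small to be a solution, so some walk of $\cW$
meets $Z'$ only in $e$. Its part after the last occurrence of $e$ ends in $T$ and avoids $Z'$, so it avoids $Z$. Thus
$e\in\Out(Z)\setminus\Out(Z')$, a contradiction.

Consequently, some $K_1$ exposes $Z$. We next show that $Z$ is $T$-closest in the corresponding network $G_1$. Suppose not. Then there is
$Z'\subseteq K_1$ with $Z'\preceq Z$ and $Z'\ne Z$ such that every walk in $G$ that starts in $T$ and avoids $Z'$ also avoids $Z$. As before, $Z'$ is
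a solution, $|Z'|=|Z|$ and $\Live(Z')=\Live(Z)$. Take $e\in Z'\setminus Z$ and a walk of $\cW$ meeting $Z'$ only in $e$. Its part before the first
occurrence of $e$ shows that the tail of $e$ is reachable from $T$ in $G-Z$. Since $e\in K_1\setminus Z$, the head of $e$ reaches $T$ in $G-Z$. Thus
$e\in\Live(Z)\setminus\Live(Z')$, a contradiction.

So some output set $K\subseteq K_1$ exposes $Z$ in $G_1$. In $G-Z$, every arc of $K\setminus Z$ has its tail reachable from $T$ by the choice of $K$,
and its head reaches $T$ by the choice of $K_1$.
\end{proof}

\section{The algorithm for \bdmc}\label{sec:algo}

We now prove Theorem~\ref{thm:budgeted}. Let $\cW$ be the family of paths between different terminals.

\subsection{Passing to an undirected graph}

For a terminal $t$ put $\head(t)=\tail(t)=t$.

\begin{step}
Branch over the sets $K$ given by Theorem~\ref{thm:two-sided}. Construct the undirected graph $U_K$ with vertex set $K\cup T$ in which distinct $x,y$
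are adjacent if $G-K$ has a walk from $\head(x)$ to $\tail(y)$ or from $\head(y)$ to $\tail(x)$.
\end{step}

Say that $Z\subseteq K$ \emph{separates} $U_K$ if no component of $U_K-Z$ contains two terminals.

\begin{lemma}\label{lem:undirected}
If $Z\subseteq K$ separates $U_K$, then $Z$ is a multiway cut of $G$. If $Z$ is a multiway cut of $G$ and $Z\subseteq K\subseteq Z\cup\Live(Z)$,
then $Z$ separates $U_K$.
\end{lemma}
\begin{proof}
Given a path between two terminals in $G-Z$, its ends and its arcs in $K$ form a path between the same terminals in $U_K-Z$. This proves the first claim.

For the second, let $x$ be a vertex of $U_K-Z$. In $G-Z$, some terminal reaches $\tail(x)$ and some terminal is reached from $\head(x)$. Since $Z$ is a
multiway cut, any terminal of the first kind equals any terminal of the second kind. Denote this unique terminal by $\tau(x)$. If $x,y$ are vertices of
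$U_K-Z$ and $G-K$ has a walk from $\head(x)$ to $\tail(y)$, then $\tau(x)$ reaches $\tail(y)$ in $G-Z$, so $\tau(x)=\tau(y)$. Thus $\tau$ is constant on
the components of $U_K-Z$, while $\tau(t)=t$ for all $t\in T$.
\end{proof}

\subsection{Final branching}

It remains to find a set that separates $U_K$ and respects the budgets. Turn $U_K$ into a network $N$: the terminals remain single vertices, the elements of
$K$ become vertex-disjoint soft arcs of their original colors, and every edge $xy$ becomes the two hard arcs $(\head(x),\tail(y))$ and $(\head(y),\tail(x))$.
The multiway cuts of $N$ are exactly the sets separating $U_K$. Moreover, $N$ is \emph{symmetric}: for every walk between two terminals there is a walk in
the opposite direction with the same soft arcs. Deleting soft arcs preserves symmetry. We use the branching of Marx~\cite{marx}.

\begin{step}\label{step:branch}
If no terminal of $N$ reaches another one, return the set of arcs deleted so far. Otherwise pick a terminal $t$ that does. Using Lemma~\ref{lem:enum},
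branch over all important $(t,T\setminus\{t\})$-cuts that fit into the remaining budgets. Delete the cut, decrease the budgets accordingly, and repeat.
\end{step}

To verify correctness, let $Z$ be a multiway cut of $N$ within the remaining budgets. It contains a minimal $(t,T\setminus\{t\})$-cut $S$. Let $S^*$ be given by
Lemma~\ref{lem:basic}(iii), and put $Z^*=(Z\setminus S)\cup S^*$, so that $Z^*\preceq Z$. Suppose that a walk between different terminals avoids $Z^*$. Then it
contains an arc of $S$. By symmetry we may assume that it ends in $T\setminus\{t\}$, so it meets $S^*$, a contradiction. Hence $Z^*$ is a multiway cut, and the
branch for $S^*$ still has a solution.

Every cut deleted in Step~\ref{step:branch} is nonempty, and there are $k^{O(j)}$ choices of size $j$. The sizes along a branch sum to at most $k$, and there are
at most $2^k$ such sequences of sizes. So the search tree has $k^{O(k)}$ nodes, each processed in time $k^{O(k)}n^{O(1)}$. By Theorem~\ref{thm:two-sided} and
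Lemma~\ref{lem:undirected}, every returned set solves the original instance, and some set is returned whenever a solution exists. This proves
Theorem~\ref{thm:budgeted}.

\subsection{Approximate counting}

A \emph{colorful oracle} for a $k$-uniform hypergraph receives disjoint vertex sets $V_1,\dots,V_k$ and tells whether some hyperedge has one vertex in each.

\begin{theorem}[\cite{dlm}]\label{thm:dlm}
Given a colorful oracle for a $k$-uniform hypergraph on $n$ vertices, one can estimate its number of hyperedges within relative error $\eps$, with probability at
least $2/3$, using $\eps^{-2}(k\log n)^{O(k)}$ queries and $\eps^{-2}(k\log n)^{O(k)}n$ additional time.
\end{theorem}

\begin{proof}[Proof of Theorem~\ref{thm:counting}]
Consider the hypergraph whose vertices are the deletable arcs and whose hyperedges are the multiway cuts of size $k$. A query in which some $V_i$ is empty has a
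negative answer. Otherwise, give $V_i$ color $i$ and budget $1$, make all other arcs hard, and apply Theorem~\ref{thm:budgeted}. This answers the query, since a
multiway cut with at most one arc in each $V_i$ extends to one with exactly one arc in each. The claim now follows from Theorem~\ref{thm:dlm}.
\end{proof}

\section{Lower bound for many colors}\label{sec:lower}

With one color, a vertex has at most $4^k$ important cuts of size at most $k$~\cite{cll}. With many colors, the dependence $k^{\Theta(k)}$ in
Lemma~\ref{lem:enum} and Theorem~\ref{thm:one-sided} is necessary.

\begin{theorem}
For every $k$ there is a network with $k$ colors, $k^2$ arcs and vertices $s,t$ that has at least $k!$ important $(s,t)$-cuts of size $k$, no two of which are
exposed by the same set for $T=\{t\}$.
\end{theorem}
\begin{proof}
Take $k$ internally disjoint paths from $s$ to $t$, each consisting of $k$ soft arcs of colors $1,\dots,k$ in this order. For a permutation $\pi$, let $Z_\pi$
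contain the arc of color $\pi(i)$ on the $i$-th path, for every $i$. This is a minimal $(s,t)$-cut. A set that shields $Z_\pi$ from $t$ contains, on the $i$-th
path, an arc of color at least $\pi(i)$. If it uses each color at most once, then comparing the sums of colors shows that it equals $Z_\pi$. So $Z_\pi$ is important.

If $\sigma\ne\pi$, then $\sigma(i)<\pi(i)$ for some $i$. The arc of $Z_\sigma$ on the $i$-th path is not in $Z_\pi$, and its head does not reach $t$ in $G-Z_\pi$.
Hence no set containing $Z_\sigma$ exposes $Z_\pi$.
\end{proof}

\section{Weights}\label{sec:weights}

Weights are either rational numbers, whose encoding length then counts towards $n$, or real numbers with unit-cost arithmetic and comparisons.

\begin{proof}[Proof of Theorem~\ref{thm:weighted}]
Let $w$ be the weight function. If the empty set is a multiway cut, return it. Otherwise, try every weight $\mu$ that occurs in the graph. Make the arcs of weight
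greater than $\mu$ hard, put $u=\eps\mu/k$, and give each remaining deletable arc $e$ the class
\[
\kappa(e)=\lceil w(e)/u\rceil\in\{1,\dots,\lceil k/\eps\rceil\}.
\]
Try every nonempty multiset of at most $k$ classes; there are at most $(\lceil k/\eps\rceil+1)^k$ of them. Use the classes that occur in it as colors, with their
multiplicities as budgets, and make the arcs of all other classes hard. Run the algorithm of Theorem~\ref{thm:budgeted}. Return the lightest set found over all
choices, or report that none was found.

Every set found is a multiway cut with at most $k$ arcs, and the running time is as claimed. Let $Z$ be an optimal solution. Consider the choice in which $\mu$ is the
largest weight in $Z$ and the multiset consists of the classes of the arcs of $Z$. The budgeted instance has the solution $Z$, so we find some $Z'\preceq Z$, and
\[
w(Z')\ \le\ u\sum_{e\in Z'}\kappa(e)\ \le\ u\sum_{e\in Z}\kappa(e)\ \le\ w(Z)+ku\ =\ w(Z)+\eps\mu\ \le\ (1+\eps)\,w(Z).\qedhere
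\]
\end{proof}

\paragraph{Two terminal pairs.}
Suppose that we have to destroy all paths from $s_1$ to $t_1$ and from $s_2$ to $t_2$. Following~\cite{chm}, add new terminals $s,t$ and hard arcs $(s,s_1)$,
$(t_1,t)$, $(t,s_2)$ and $(t_2,s)$. The multiway cuts for $\{s,t\}$ are exactly the solutions of the original instance. Hence
Theorems~\ref{thm:weighted},~\ref{thm:budgeted} and~\ref{thm:counting} also hold for \textsc{Directed Multicut} with two terminal pairs.

\end{document}
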